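\documentclass[reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage[headings]{fullpage}
\usepackage{parskip}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\usepackage[noabbrev]{cleveref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Leb}{\mathrm{Leb}}
\DeclareMathOperator{\Sm}{Sm}
\DeclareMathOperator{\Gl}{Gl}
\DeclareMathOperator*{\colim}{colim}

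\title{Semidirect Products with Non-Spatial Smashing Frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The smashing ideals of a rigidly-compactly generated tensor triangulated category form a frame, and it has been asked whether this frame is always spatial.
We show that it is not, even for the derived category of a countable commutative ring.
In fact, there are semidirect products $k \ltimes I$ whose smashing frames are Artin glueings of a single point with arbitrarily large frames that have no points at all.
The examples come from meet-preserving maps out of a measure algebra, and we determine exactly which complete Boolean algebras embed in smashing frames in this way.
\end{abstract}

\maketitle

\section{Introduction}

Let $\T$ be a rigidly-compactly generated tensor triangulated category, such as the derived category $\D(R)$ of a commutative ring $R$.
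The thick ideals of compact objects of $\T$ are classified by a topological space, the Balmer spectrum \cite{balmer}.
One would like a space which does the same for the \emph{smashing ideals} of $\T$, that is, for the tensor ideals which are kernels of coproduct-preserving localisations.

Balmer, Krause and Stevenson \cite{bks} proved that the smashing ideals form a frame $\Sm(\T)$, and so there is an obvious candidate: the space of points of this frame, known as the \emph{smashing spectrum}.
Its opens classify the smashing ideals precisely when $\Sm(\T)$ is spatial.
The question of whether this always happens goes back to \cite{bks}, and Balchin and Stevenson \cite{bs} develop a theory of supports under the hypothesis that it does.

The frame is spatial whenever the telescope conjecture holds, for instance for noetherian rings \cite{neeman}.
That conjecture fails for some valuation domains, but their smashing ideals have been classified \cite{bazzoni} and the frames are again spatial \cite{bt}.
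The closest negative result is due to Aoki \cite{aokiSheaves}, who used categories of sheaves to obtain nontrivial smashing frames with no points.
Those categories cannot be rigidly-compactly generated: when the unit object is compact, so is the frame, and then each of its nontrivial closed sublocales has a point.
To our knowledge the rigidly-compactly generated case has remained open. We settle it in the negative.

We express some of our results using the description by Faul and Manuell \cite{fm} of Artin glueings \cite{wraith} as the semidirect products of frames.
They regard a frame as a split extension of an open part by a closed part, in a category where morphisms need only preserve finite meets.
Our construction resembles this in two ways.
\begin{enumerate}
\item Since every finite-meet preserving map gives an extension, every frame is the open part of a compact one. Thus the points supplied by compactness may all lie in the closed part. This happens for a suitable semidirect product $R = k \ltimes I$ of a field and a nil ideal, with $k$ accounting for the closed part and $I$ for the open part.
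\item Maps between frames are useful even when they fail to preserve finite joins. A map which preserves meets and \emph{directed} joins is enough to rule out points, and such maps are much easier to realise by ideals.
\end{enumerate}
Artin glueings have also appeared in recent work on the telescope conjecture \cite{liang}.

The smashing ideals we use come from idempotent ideals of $R$, as in Keller's counterexample to the telescope conjecture \cite{keller} and, in full generality, in work of Hebestreit and Scholze \cite{hs}.
The familiar way of making an ideal idempotent is to adjoin a sequence of iterated square roots.
We adjoin a whole tree of them, labelled by Scott-open subsets of the Lebesgue measure algebra.

This already gives a reduced one-dimensional ring whose smashing frame is not spatial (Theorem~\ref{nonspatial}).
We then show that every ring has a nil thickening whose smashing frame is a glueing of a frame without points and the smashing frame of the reduced ring (Theorem~\ref{mainglueing}).
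In particular, a countable ring can have continuum many smashing ideals while its smashing spectrum is a single point (Corollary~\ref{onepoint}).
Lastly, we prove that a complete Boolean algebra embeds in a smashing frame, preserving binary meets and directed joins, if and only if it has enough continuous submeasures (Theorem~\ref{characterisation}).

\section{A spatiality problem in \texorpdfstring{$\D(R)$}{D(R)}}

\subsection{Smashing ideals and idempotent ideals}

Rings are commutative and unital, and we assume the axiom of choice.
From here on $\T$ denotes a presentably symmetric monoidal stable $\infty$-category which is compactly generated and whose compact objects are the dualisable ones.
Its smashing ideals are those of its homotopy category.
Until \cref{boolean} we only need $\T = \D(R)$, and we abbreviate $\Sm(\D(R))$ to $\Sm(R)$.
An unadorned $\otimes$ is the tensor product of $\T$, which for $\D(R)$ is the derived one.

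\begin{definition}
A \emph{coidempotent} in $\T$ is a map $e \to \unit$ whose cofibre $f$ satisfies $e \otimes f = 0$.
Given a second coidempotent $e'$ with cofibre $f'$, we write $e \le e'$ if $e \otimes f' = 0$.
\end{definition}

We use the following standard facts (see \cite{bf,bks}, and \cite{aokiAdjunction} for the $\infty$-categorical formulation).
We have $e \le e'$ if and only if there is a map $e \to e'$ over $\unit$, and this map is then essentially unique.
Sending $e$ to $e \otimes \T$ identifies the poset of equivalence classes of coidempotents with the frame $\Sm(\T)$.
In this frame $e \wedge e' = e \otimes e'$, the join $e \vee e'$ is the pushout of $e \leftarrow e \otimes e' \to e'$ and has cofibre $f \otimes f'$, and directed joins are filtered colimits.

A \emph{point} of a frame is a frame homomorphism to $\{0,1\}$, and the frame is \emph{spatial} if its points separate its elements.
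We call an element $u$ \emph{pointless} if every point sends it to $0$, or equivalently, if the frame ${\downarrow}u$ has no points.
Joins of pointless elements are pointless.

A complex is \emph{$n$-connective} if its homology $H_i$ vanishes for $i < n$, and \emph{connective} if it is $0$-connective.
By the \emph{image} of a connective coidempotent $e$ in $\D(R)$ we mean the image of $H_0(e) \to R$.
The next result is due in substance to Hebestreit and Scholze \cite{hs}. We include a proof of the form we need.

\begin{proposition}\label{ideals}
Each idempotent ideal $I$ of $R$ is the image of a unique connective coidempotent $e_I$. Moreover, $e_{IJ} = e_I \wedge e_J$ and $e_{\sum I_\lambda} = \bigvee e_{I_\lambda}$.
\end{proposition}

\begin{proof}
For uniqueness, suppose $e$ and $e'$ are connective coidempotents with images $I \subseteq I'$. We show that the connective complex $X = e \otimes f'$ is zero.
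If not, let $N$ be its lowest nonzero homology module.
The equivalence $e \otimes X \to X$ shows that $H_0(e) \otimes_R N \to N$ is surjective, so that $N = IN$.
The equivalence $X \to f' \otimes X$ shows that $N \to N/I'N$ is bijective, so that $I'N = 0$.
Hence $N = 0$, a contradiction.

For existence, put $X_n = I^{\otimes n}$ and consider the tower of maps $X_{n+1} = X_n \otimes I \to X_n$ ending in $X_0 = R$.
Since $I = I^2$, the complex $I \otimes R/I$ is $1$-connective.
Its $n$-th tensor power over $R/I$ is $X_n \otimes R/I$, which is therefore $n$-connective. This is the cofibre of $X_{n+1} \to X_n$.
So $H_i(X_{n+1}) \to H_i(X_n)$ is bijective for $i \le n-2$ and surjective for $i = n-1$.

Let $e = \lim X_n$. The towers of homology modules are eventually constant, so the same statement holds for $H_i(e) \to H_i(X_n)$.
Thus $e$ is connective and the cofibre of $e \to X_n$ is $n$-connective.
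It follows that $e \otimes R/I$ is $(n-1)$-connective for all $n$, and so is zero.
Each map $e \otimes X_{n+1} \to e \otimes X_n$ is therefore an equivalence.
Consequently $e \otimes e \to e \otimes X_0$ has the same cofibre as $e \otimes e \to e \otimes X_n$. This cofibre is $n$-connective for all $n$ and hence vanishes.
So $e$ is a coidempotent, and since $H_0(e) \cong H_0(X_2)$, its image is $I^2 = I$.

Tensor products, pushouts and filtered colimits preserve connectivity.
On applying $H_0$ we see that $e_I \wedge e_J$ has image $IJ$ and that $\bigvee e_{I_\lambda}$ has image $\sum I_\lambda$. The two formulas now follow from uniqueness.
\end{proof}

So it will suffice to find two distinct idempotent ideals which no point can tell apart.

\subsection{Trees of square roots}

A subset $U$ of a frame is \emph{Scott-open} if it is an upset which meets every directed set whose join lies in $U$.
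We write $V \wedge V$ for $\{a \wedge a' \mid a,a' \in V\}$.

\begin{definition}
A \emph{halving family} on a frame is a set $\cU$ of nonempty Scott-open subsets such that, whenever $a \in U \in \cU$, there is a $V \in \cU$ with $a \in V$ and $V \wedge V \subseteq U$.
It is \emph{separating} if, whenever $a \nleq a'$, some member of $\cU$ contains $a$ but not $a'$.
\end{definition}

The completely prime filters of a spatial frame form a separating halving family. We will be interested in examples of a different kind.

Let $B$ be a complete Boolean algebra and write $b \setminus a$ for $b \wedge \neg a$.
A \emph{continuous submeasure} on $B$ is a monotone map $\nu \colon B \to [0,\infty)$ such that $\nu(0) = 0$, $\nu(a \vee b) \le \nu(a) + \nu(b)$, and $\inf \nu(a_\lambda) = 0$ for every downward directed family $(a_\lambda)$ with meet $0$.
It induces a pseudometric $\nu(a \mathbin{\triangle} b)$ on $B$.

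\begin{proposition}\label{submeasures}
Let $\nu$ be a continuous submeasure on $B$ and let $E \subseteq B$ be dense for this pseudometric. The sets
\[U(b,r) = \{a \in B \mid \nu(b \setminus a) < r\},\]
for $b \in E$ and $r$ a positive rational, form a halving family. If $\nu(a \setminus a') > 0$, then one of them contains $a$ but not $a'$.
\end{proposition}

\begin{proof}
Each $U(b,r)$ is an upset containing $1$.
If $a$ is the join of a directed family $(d_\lambda)$, then $\inf \nu(a \setminus d_\lambda) = 0$ and $\nu(b \setminus d_\lambda) \le \nu(b \setminus a) + \nu(a \setminus d_\lambda)$. So $U(b,r)$ is Scott-open.

Given $a \in U(b,r)$, choose a positive rational $q$ with $\nu(b \setminus a) + 3q \le r$ and a $c \in E$ with $\nu(a \mathbin{\triangle} c) < q$.
Then $a \in U(c,q)$, and for $v,w \in U(c,q)$ we have
\[\nu(b \setminus (v \wedge w)) \le \nu(b \setminus a) + \nu(a \setminus c) + \nu(c \setminus v) + \nu(c \setminus w) < r.\]

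For the last claim, choose a positive rational $q$ with $2q \le \nu(a \setminus a')$ and a $c \in E$ with $\nu(a \mathbin{\triangle} c) < q$.
Then $a \in U(c,q)$, while $\nu(c \setminus a') \ge \nu(a \setminus a') - \nu(a \setminus c) > q$.
\end{proof}

The main example is the algebra $\Leb$ of measurable subsets of $[0,1]$ modulo null sets. It is complete and atomless, and Lebesgue measure is a continuous submeasure on it.
Taking $E$ to consist of the finite unions of rational intervals, we obtain a countable separating halving family $\cU_\Leb$.

We now turn a halving family into a ring, in which each inclusion $V \wedge V \subseteq U$ is witnessed by a square root.

\begin{definition}\label{monoid}
Let $\cU$ be a halving family on a complete Boolean algebra $B$ and let $\cV \subseteq \cU$.
A \emph{node} is a sequence $s = (U_0,\dots,U_n)$ in $\cU$ with $U_0 \in \cV$ and $U_{i+1} \wedge U_{i+1} \subseteq U_i$ for $i < n$. We write $U_s = U_n$.
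The node is \emph{initial} if $n = 0$, and otherwise we write $s^- = (U_0,\dots,U_{n-1})$.

Let $M = M(\cU,\cV)$ be the commutative monoid with a generator $x_s$ for each node and a relation $x_s^2 = x_{s^-}$ for each non-initial node.
For $a \in B$, let $M_a$ be the set of elements of $M$ which can be written as $x_{s_1} \cdots x_{s_m}$ with $m \ge 1$, in such a way that there are \emph{labels} $a_i \in U_{s_i}$ with $a_1 \wedge \dots \wedge a_m \le a$.
Let $K_a$ be the span of $M_a$ in the monoid ring $\Z[M]$.
\end{definition}

The nodes $s_i$ need not be distinct, and different occurrences of a node may have different labels.
Since any further factor can be labelled by $1$, the set $M_a$ is closed under multiplication by $M$. Thus $K_a$ is an ideal.

Call a monomial in the generators \emph{normal} if no non-initial generator occurs in it more than once.
The ring $\Z[M]$ is obtained from the polynomial ring on the initial generators by successively adjoining roots of monic quadratics, and so the normal monomials form a basis of it.
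Hence every element of $M$ is represented by exactly one normal monomial.
This can be found from any other representative by repeatedly replacing $x_s^2$ with $x_{s^-}$, a process which terminates because it shortens the monomial.

\begin{proposition}\label{properties}
The ideals $K_a$ have the following properties.
\begin{enumerate}[(i)]
\item Each $K_a$ is idempotent and $K_a K_b = K_{a \wedge b}$.
\item If $a$ is the join of a directed family $(d_\lambda)$, then $K_a = \sum K_{d_\lambda}$.
\item If $s$ is initial and $x_s^j \in M_a$, then $j \ge 1$ and $a$ lies above a meet of $j$ elements of $U_s$. In particular, $x_s \in M_a$ if and only if $a \in U_s$.
\end{enumerate}
\end{proposition}

\begin{proof}
By definition $K_a$ is monotone in $a$ and $K_aK_b \subseteq K_{a \wedge b}$.
Consider an element $w = x_{s_1} \cdots x_{s_m}$ of $M_a$ with labels $a_1,\dots,a_m$.

The halving property gives nodes $t_i$ with $t_i^- = s_i$ and $a_i \in U_{t_i}$.
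Then $x_{t_1} \cdots x_{t_m}$ lies in $M_a$ and has square $w$. So $K_a$ is idempotent.
It follows that $K_{a \wedge b} = K_{a \wedge b}^2 \subseteq K_aK_b$, which proves (i).

In the situation of (ii), the elements $a_1 \wedge (\neg a \vee d_\lambda)$ form a directed family with join $a_1$, and so one of them lies in $U_{s_1}$.
Use it in place of the label $a_1$. The meet of the labels is now at most $a \wedge (\neg a \vee d_\lambda) = d_\lambda$, and hence $w \in M_{d_\lambda}$.

For (iii), suppose $w = x_s^j$ and reduce $x_{s_1} \cdots x_{s_m}$ to normal form.
Whenever two occurrences of $x_t$ with labels $b$ and $b'$ are replaced by $x_{t^-}$, give the new factor the label $b \wedge b' \in U_{t^-}$.
The monomial stays nonempty and the meet of its labels does not change. Since $x_s^j$ is normal, we finish with a labelling of its $j$ factors.
\end{proof}

We have not asked $a \mapsto K_a$ to preserve finite joins, and so a point of a smashing frame need not restrict to a point of $B$.
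It does give a Scott-open filter, however, and the following well-known observation shows that this is enough.

\begin{proposition}\label{atoms}
A complete Boolean algebra with a proper Scott-open filter has an atom.
\end{proposition}

\begin{proof}
Extend the filter $F$ to an ultrafilter and let $P$ be the complementary maximal ideal.
As $P$ is directed and disjoint from $F$, its join does not lie in $F$ and so is not $1$.
By maximality $P = {\downarrow}\bigvee P$, and hence $\neg \bigvee P$ is an atom.
\end{proof}

\begin{corollary}\label{inseparable}
Suppose $B$ is atomless and $R$ is a $\Z[M]$-algebra. Then every point of $\Sm(R)$ takes the same value on $e_{K_0R}$ and $e_{K_1R}$.
\end{corollary}

\begin{proof}
Extension of ideals preserves sums and products.
So by Propositions~\ref{ideals} and~\ref{properties}, the map $a \mapsto e_{K_aR}$ preserves binary meets and directed joins.
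If a point $p$ separated the two elements, then $\{a \mid p(e_{K_aR}) = 1\}$ would be a proper Scott-open filter in $B$.
\end{proof}

We can now answer the spatiality question.

\begin{theorem}\label{nonspatial}
Let $k$ be a field and let $R = k[M]$, where $M = M(\cU_\Leb, \{U(1,1)\})$. Then the frame of smashing ideals of $\D(R)$ is not spatial.
The ring $R$ has Krull dimension one, is countable if $k$ is, and is reduced if $k$ does not have characteristic $2$.
\end{theorem}

\begin{proof}
Let $x$ be the unique initial generator.
The set $U(1,1)$ contains $1$ but not $0$, and so $x \in M_1$ and $x \notin M_0$ by Proposition~\ref{properties}(iii).
Since $K_aR$ is the $k$-linear span of $M_a$, we have $K_0R \ne K_1R$.
Thus $e_{K_0R}$ and $e_{K_1R}$ are distinct, and by Corollary~\ref{inseparable} no point separates them.

There are countably many nodes. The ring $R$ is free and integral over $k[x]$, so it has dimension one and embeds in $R[x^{-1}]$.
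If $2$ is invertible, then $R[x^{-1}]$ is a filtered colimit of \'etale $k[x,x^{-1}]$-algebras and is therefore reduced.
\end{proof}

\section{Pointless extensions}

\subsection{Nil thickenings and Artin glueings}

The frame of Theorem~\ref{nonspatial} lacks some points, but it could still have many others. We now show that the failure can be as severe as compactness allows.

We use Artin glueings in the form of \cite[Theorem 2.9]{fm}.
For an element $u$ of a frame $L$, put $H = {\downarrow}u$ and $N = {\uparrow}u$, and let $\alpha \colon H \to N$ be the finite-meet preserving map $\alpha(h) = (u \to h) \vee u$.
Then $g \mapsto (g \vee u, g \wedge u)$ is an isomorphism from $L$ to
\[\Gl(\alpha) = \{(n,h) \in N \times H \mid n \le \alpha(h)\}.\]
We refer to $H$ as the \emph{open part} and $N$ as the \emph{closed part}.
A flat idempotent ideal gives such a decomposition of the smashing frame. The first half of the next result is standard.

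\begin{proposition}\label{glueing}
Let $I$ be a flat idempotent ideal of $R$ and let $A = R/I$. Then $\Sm(R)$ is an Artin glueing with open part $H = {\downarrow}e_I$ and closed part $\Sm(A)$.
If $I$ is nil and $A$ is a field, then the closed part is $\{0,1\}$ and the glueing map sends only the top element of $H$ to $1$. In this case $\Sm(R)$ is $H$ with a new top element adjoined.
\end{proposition}

\begin{proof}
By flatness $I \otimes A = I/I^2 = 0$. So $e_I = I$, with cofibre $A$, and $A \otimes A \simeq A$.
Restriction of scalars therefore identifies $\D(A)$ with the full subcategory of $\D(R)$ on the objects $X$ with $I \otimes X = 0$, compatibly with binary tensor products.

To give a coidempotent $e$ is the same as to give a map $\eta \colon R \to f$ for which $f \otimes \eta$ is an equivalence.
We have $e \ge e_I$ exactly when $f$ lies in $\D(A)$.
For such $f$, maps $\eta$ with this property correspond by adjunction to maps $A \to f$ with the same property in $\D(A)$.
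The orders agree, since $e \le e'$ says that $f' \to f \otimes f'$ is an equivalence. Thus ${\uparrow}e_I \cong \Sm(A)$.

If $A$ is a field, then a tensor product of nonzero objects of $\D(A)$ is nonzero, and so $\Sm(A) = \{0,1\}$.
It remains to show that if $I$ is nil and $e \vee e_I = 1$, then $e = 1$.
The assumption says that $f \otimes A = 0$.
Now $A$ is the filtered colimit of the rings $R/\fa$ for finitely generated ideals $\fa \subseteq I$, and so the class of $\eta$ vanishes in $H_0(f \otimes R/\fa)$ for one of them.
The $R/\fa$-linear map $\eta \otimes R/\fa$ is then null. It becomes an equivalence after tensoring with $f$, and hence $f \otimes R/\fa = 0$.
So $f \otimes -$ annihilates all $R/\fa$-modules, and in particular each $\fa^i/\fa^{i+1}$.
As $\fa$ is nilpotent, we conclude that $f = 0$.
\end{proof}

We would like to apply this with $I$ the nilradical and $e_I$ pointless. We arrange this by enlarging the ring in a controlled way.

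\begin{definition}
A \emph{thickening} of $R$ is an $R$-algebra $R'$ which is generated by nilpotent elements and whose structure map $R \to R'$ has an $R$-linear retraction.
\end{definition}

\begin{proposition}\label{thickenings}
A thickening $R \to R'$ induces an isomorphism of reduced rings and satisfies $JR' \cap R = J$ for every ideal $J$ of $R$.
The coproduct in $R$-algebras of any family of thickenings of $R$ is a thickening of $R$, and so is the union of a sequence of successive thickenings starting at $R$.
\end{proposition}

\begin{proof}
The map of reduced rings is injective because $R \to R'$ is, and it is surjective because the generators are nilpotent. The retraction maps $JR'$ into $J$.

Coproducts and unions are again generated by nilpotents.
A finite coproduct is retracted by the tensor product of the given retractions. These all send $1$ to $1$, so the resulting maps are compatible as the finite subfamily grows.
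For a sequence $R = R_0 \subseteq R_1 \subseteq \cdots$ with retractions $\rho_n \colon R_n \to R_{n-1}$, the composites $\rho_1 \cdots \rho_n$ are likewise compatible.
\end{proof}

We need two kinds of thickening. The first places a given nilpotent element in an ideal which no point will ever detect.

\begin{proposition}\label{hiding}
Let $y \in R$ be nilpotent. There is a countably generated thickening $R'$ of $R$ and an idempotent nil ideal $J$ of $R'$ containing $y$ such that, for every $R'$-algebra $S$, the element $e_{JS}$ of $\Sm(S)$ is pointless.
\end{proposition}

\begin{proof}
Choose $n \ge 1$ with $y^n = 0$. Let $M = M(\cU_\Leb, \{U(1,1/n)\})$, with initial generator $x$, and put $Q = \Z[M]/K_0$.
The complement of a meet of $j \ge 1$ elements of $U(1,1/n)$ has measure less than $j/n$.
So by Proposition~\ref{properties}(iii), $x^j \in M_0$ implies $j > n$.

The normal monomials outside $M_0$ form a basis of $Q$.
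Let $Q_0$ be spanned by those which are powers of $x$, including $1$, and let $Q_1$ be spanned by the rest.
Multiplication by $x$ does not alter the non-initial factors of a normal monomial, and so $Q = Q_0 \oplus Q_1$ as $\Z[x]$-modules.
Moreover, $Q_0$ is the quotient of $\Z[x]$ by an ideal contained in $(x^n)$.

Make $R$ into a $\Z[x]$-algebra by $x \mapsto y$ and let $R'$ be the ordinary tensor product $R \otimes_{\Z[x]} Q$.
Since $y^n = 0$, the structure map identifies $R$ with the summand $R \otimes_{\Z[x]} Q_0$.
The algebra $R'$ is generated by the countably many $x_s$, each of which has a power equal to $y$. So it is a thickening.

The ideal $J = K_1R'$ is idempotent and is generated by the $x_s$, so it is nil and contains $y$.
For any $R'$-algebra $S$ we have $K_0S = 0$, and hence $e_{JS}$ is pointless by Corollary~\ref{inseparable}.
\end{proof}

The second kind is a truncated extended Rees algebra, and will make the nilradical flat.

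\begin{proposition}\label{flattening}
Let $y_1,\dots,y_m \in R$ be nilpotent. There is a finitely generated thickening $R'$ of $R$ containing nilpotent elements $t, z_1,\dots,z_m$ such that $y_i = z_it$, and such that $\sum r_iy_i = 0$ implies $\sum r_iz_i = 0$ for all $r_1,\dots,r_m \in R$.
\end{proposition}

\begin{proof}
Let $\fa = (y_1,\dots,y_m)$ and choose $n \ge 1$ with $\fa^n = 0$.
Let $P$ be the graded $R$-subalgebra of $R[t,t^{-1}]$ generated by $t$ and the elements $z_i = y_it^{-1}$.
The required equations hold in $P$, as does $z_i^n = 0$.
The component of $P$ in degree $0$ is $R$, and the component in degree $-n$ is $\fa^nt^{-n} = 0$.
So the graded ring $R' = P/t^nP$ still has $R$ as its component in degree $0$, and the projection onto this component is a retraction.
\end{proof}

\begin{theorem}\label{mainglueing}
Every ring $R_0$ has a thickening $R$, countable if $R_0$ is, whose nilradical $I$ is flat and idempotent with $e_I$ pointless.
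Thus $\Sm(R)$ is an Artin glueing whose open part has no points and whose closed part is $\Sm(A)$, where $A$ is the reduced ring of $R_0$.
The smashing spectra of $R$ and $A$ are homeomorphic, and if $R_0$ is not reduced, then $\Sm(R)$ is not spatial.
\end{theorem}

\begin{proof}
Given $R_n$, take one thickening as in Proposition~\ref{hiding} for each nilpotent element of $R_n$, and one as in Proposition~\ref{flattening} for each finite list of nilpotent elements.
Let $R_{n+1}$ be the coproduct of all of these $R_n$-algebras and let $R = \bigcup R_n$.
By Proposition~\ref{thickenings}, $R$ is a thickening of $R_0$ and $R/I \cong A$. Each step preserves countability.

Each $y \in I$ lies in some $R_n$, and hence in an idempotent nil ideal $J_y$ of $R$ with $e_{J_y}$ pointless.
So $I = \sum J_y$ is idempotent, and $e_I = \bigvee e_{J_y}$ is pointless by Proposition~\ref{ideals}.

Suppose $\sum r_iy_i = 0$ with $r_i \in R$ and $y_i \in I$. This relation holds in some $R_n$.
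There are therefore $t \in I$ and $z_i \in R$ with $y_i = z_it$ and $\sum r_iz_i = 0$.
In other words, every linear relation in the module $I$ is trivial, which by the equational criterion \cite[Tag 00HK]{stacks} means that $I$ is flat.

The description of $\Sm(R)$ now follows from Proposition~\ref{glueing}.
Every point sends $e_I$ to $0$, and so lies in the closed part. Hence the inclusion of the closed part induces a homeomorphism on points.
Finally, if $R_0$ is not reduced, then $I \ne 0$ and no point separates $e_I$ from $0$.
\end{proof}

No idempotent ideals of $R_0$ are identified in passing to $R$, and so we can make the open part large.
Let us call a map between frames a \emph{meet embedding} if it is injective and preserves binary meets and directed joins.
We write $R = k \ltimes I$ when $R$ is a $k$-algebra and $I$ is an ideal with $R = k \oplus I$.

\begin{theorem}\label{semidirect}
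Let $k$ be a field and let $\cU$ be a separating halving family on a complete Boolean algebra $B$.
There is a $k$-algebra $R = k \ltimes I$ with $I$ nil such that $\Sm(R)$ is obtained by adjoining a new top element to a frame $H$, where $H$ has no points and admits a meet embedding $B \to H$.
If $k$ and $\cU$ are countable, then so is $R$.
\end{theorem}

\begin{proof}
Let $M = M(\cU,\cU)$ and let $R_0$ be the quotient of $k[M]$ by the squares of the initial generators.
All generators are nilpotent in $R_0$, and sending them to $0$ gives a homomorphism onto $k$. So the reduced ring of $R_0$ is $k$.
Let $R = k \ltimes I$ be the thickening given by Theorem~\ref{mainglueing} and put $H = {\downarrow}e_I$.
Then $H$ has no points and $\Sm(R)$ has the stated form by Proposition~\ref{glueing}.

The map $a \mapsto e_{K_aR}$ takes values in $H$ and preserves binary meets and directed joins.
To see that it is injective, suppose $a \nleq a'$. Choose $U \in \cU$ containing $a$ but not $a'$ and consider the initial node $s = (U)$.
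Then $x_s \in K_aR_0$.
The preimage of $K_{a'}R_0$ in $k[M]$ is spanned by $M_{a'}$ together with the multiples in $M$ of the squares of initial generators.
Now $x_s \notin M_{a'}$ by Proposition~\ref{properties}(iii). Nor is it one of these multiples, since reduction to normal form never removes an initial generator.
Thus $K_aR_0 \nsubseteq K_{a'}R_0$, and so $K_aR \nsubseteq K_{a'}R$ by Proposition~\ref{thickenings}.
\end{proof}

Applying this to $\cU_\Leb$ gives the following.

\begin{corollary}\label{onepoint}
There is a countable commutative ring $R$ with a unique prime ideal such that $\D(R)$ has at least $2^{\aleph_0}$ smashing ideals, but its smashing spectrum has exactly one point.
\end{corollary}

\begin{remark}
By Thomason's classification \cite{thomason}, the perfect complexes over a ring with a unique prime ideal have only the two trivial thick ideals.
So for this ring the smashing spectrum and the Balmer spectrum agree, although no nontrivial smashing ideal is generated by compact objects.
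Thus the telescope conjecture cannot in general be tested by comparing these two spaces.
\end{remark}

\subsection{Boolean algebras in smashing frames}\label{boolean}

The construction relied on a measure, and on a map which was not required to preserve finite joins. We finish by showing that neither feature is accidental.

The first step is to see that halving families exist on all smashing frames. They may be viewed as a weak substitute for points.
The factorisation in the proof is the one behind Krause's description of smashing subcategories by idempotent ideals of morphisms \cite{krause}.

\begin{proposition}\label{necessary}
The frame $\Sm(\T)$ has a separating halving family. It consists of the sets
\[U_g = \{e \in \Sm(\T) \mid g \text{ factors through } e \otimes X \to X\}\]
for maps $g \colon c \to X$ in $\T$ with $c$ compact.
\end{proposition}

\begin{proof}
Each $U_g$ is an upset containing $1$. It is Scott-open because directed joins are filtered colimits and $c$ is compact.

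Suppose $e \in U_g$ and choose a lift $g' \colon c \to e \otimes X$ of $g$.
Write $e \otimes X$ as a filtered colimit of compact objects $d_\lambda$.
The map $\colim (e \otimes d_\lambda) \simeq e \otimes e \otimes X \to e \otimes X$ is an equivalence.
So for some $d = d_\lambda$ the map $g'$ factors as $c \to e \otimes d \to d \to e \otimes X$.
This exhibits $g$ as a composite of maps $h \colon c \to d$ and $\ell \colon d \to X$ with $e \in U_h \cap U_\ell = U_{h \oplus \ell}$.
If $e_1$ and $e_2$ both lie in this set, then $g$ factors as
\[c \to e_1 \otimes d \to e_1 \otimes e_2 \otimes X \to X,\]
and so $e_1 \wedge e_2 \in U_g$. Thus the family is halving.

If $e \nleq e'$, then $X = e \otimes f'$ is nonzero and so receives a nonzero map $g$ from a compact object.
Since $e \otimes X \to X$ is an equivalence and $e' \otimes X = 0$, we have $e \in U_g$ and $e' \notin U_g$.
\end{proof}

On a Boolean algebra, halving families yield submeasures by the usual dyadic metrisation argument (compare \cite{maharam,bgj}). Combining this with our construction gives an exact characterisation.

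\begin{theorem}\label{characterisation}
Let $B$ be a complete Boolean algebra and $k$ a field. The following are equivalent.
\begin{enumerate}[(i)]
\item There is a meet embedding $B \to \Sm(\T)$ for some $\T$.
\item There is a meet embedding $B \to \Sm(R)$ for some commutative $k$-algebra $R$ whose smashing spectrum has exactly one point.
\item For each nonzero $b \in B$ there is a continuous submeasure $\nu$ on $B$ with $\nu(b) > 0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (iii). Apply Proposition~\ref{submeasures} with $E = B$ to every continuous submeasure and take the union of the resulting families.
This is a separating halving family, so (ii) follows from Theorem~\ref{semidirect}. That (ii) implies (i) is immediate.

Now assume (i). A meet embedding preserves and reflects the order, and so the nonempty preimages of the sets $U_g$ of Proposition~\ref{necessary} form a separating halving family on $B$.
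Given $b \ne 0$, choose a member $U_0$ of this family with $\neg b \notin U_0$.
Applying the halving property to the element $1$, choose further members with $U_{n+1} \wedge U_{n+1} \subseteq U_n$.
Define $\nu(a)$ to be the infimum of the number $1$ together with all sums $\sum_i 2^{-n_i}$ arising from finite nonempty lists of elements $u_i \in U_{n_i}$ with $a \wedge \bigwedge_i u_i = 0$.

This map is monotone, and concatenating lists shows that it is subadditive.
Since $1 \in U_n$ for all $n$, we have $\nu(0) = 0$.
If $(a_\lambda)$ is downward directed with meet $0$, then for each $n$ some $\neg a_\lambda$ lies in the Scott-open set $U_n$, giving $\nu(a_\lambda) \le 2^{-n}$.
So $\nu$ is a continuous submeasure.

We claim that $\sum_i 2^{-n_i} \le 1$ implies $\bigwedge_i u_i \in U_0$.
By appending copies of $1$ with the largest index that occurs, we may assume the sum is exactly $1$.
If this largest index $n$ is positive, then it occurs an even number of times.
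We may replace the corresponding elements in pairs by their meets, which lie in $U_{n-1}$, without changing the sum or the total meet.
Repeating this leaves a single element of $U_0$, which proves the claim.
Since $U_0$ is an upset which omits $\neg b$, it follows that $\nu(b) = 1$.
\end{proof}

\begin{remark}
Condition (iii) holds for all power sets and all measure algebras, so the pointless frame $H$ of Theorem~\ref{semidirect} can be arbitrarily large.
It also holds for Talagrand's Maharam algebra which is not a measure algebra \cite{talagrand}.
It fails for the algebra of regular open subsets of the real line.
Indeed, given a continuous submeasure $\nu$ and $\varepsilon > 0$, enumerate the rationals and surround the $n$-th one by an interval of submeasure less than $2^{-n}\varepsilon$.
These intervals have join $1$, and so $\nu(1) \le \varepsilon$ by continuity.
\end{remark}

If we insist on finite joins being preserved, then none of the atomless examples survive.

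\begin{proposition}
If a complete Boolean algebra $B$ admits a meet embedding $\varphi \colon B \to \Sm(\T)$ which preserves finite joins, then $B$ is atomic.
\end{proposition}

\begin{proof}
Let $b \ne 0$ and choose a nonzero map $g \colon c \to \varphi(b)$ with $c$ compact.
The set $F = \{a \le b \mid \varphi(a) \in U_g\}$ is Scott-open in ${\downarrow}b$ and contains $b$ but not $0$.

The join of disjoint coidempotents is their direct sum. So for $a \le b$ we have $\varphi(b) \simeq \varphi(a) \oplus \varphi(b \setminus a)$, and $a \in F$ exactly when the second component of $g$ vanishes.
Two elements $a,a' \in F$ partition $b$ into four pieces, and hence split $\varphi(b)$ into four summands.
The components of $g$ in the three summands other than $\varphi(a \wedge a')$ all vanish, and so $a \wedge a' \in F$.
Thus $F$ is a proper Scott-open filter in ${\downarrow}b$, and Proposition~\ref{atoms} gives an atom below $b$.
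\end{proof}

\end{document}
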